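\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[An elementary proof for the higher-order KdV-type flow]
{An elementary proof of global well-posedness and nonsqueezing
for the higher-order KdV-type flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Kwak showed that the equation
\[\pt u+(-1)^{j+1}\px^{2j+1}u+\tfrac12\px(u^2)=0\]
is globally well-posed in $H^s(\T)$ when $j\ge3$ and $s\ge-j/2$, and that its
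flow is nonsqueezing when $j\ge2$. We give a short proof of both theorems,
including the endpoint and the local theory. Each Fourier coefficient of the
interaction representation is measured in $C^{1/2}$ in time, and oscillatory
integrals are estimated by shifting time by half a period. One weighted
convolution inequality then yields local existence, an almost conservation law
and the convergence of the truncated flows. The only outside result we use is
Gromov's theorem, which is needed for nonsqueezing alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{eq:kdv}
\begin{cases}
\pt u+(-1)^{j+1}\px^{2j+1}u+\frac12\px(u^2)=0,&(t,x)\in\R\times\T,\\
u(0)=\phi\in H^s(\T),
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $j$ is a positive integer. The first two members of
this family are the KdV and Kawahara equations. Smooth solutions conserve the
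mean, the $L^2$ norm and the Hamiltonian
\begin{equation}\label{eq:H}
H[u]=\int_\T\frac12(\px^ju)^2-\frac16u^3\,dx.
\end{equation}
Our purpose is to prove the two theorems of Hong and Kwak \cite{HK} on
\eqref{eq:kdv} by elementary means.

\subsection{Global well-posedness}
Local solutions were constructed in Bourgain spaces by Gorsky and Himonas
\cite{GH} for $s\ge-1/2$, and by Hirayama \cite{Hirayama} for $s\ge-j/2$.
Global well-posedness in the latter range is due to Colliander, Keel,
Staffilani, Takaoka and Tao \cite{CKSTT1} for $j=1$, to Kato \cite{Kato} for
$j=2$, and to Hong and Kwak \cite{HK} for $j\ge3$. The proof in \cite{HK} uses
the $I$-method with two correction terms. It combines Hirayama's theory on
rescaled tori, an $L^4$ Strichartz estimate, a factorization of the four-wave
resonance function, and bounds for quartic and quintic multipliers. None of
these is needed below.

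\begin{theorem}\label{thm:gwp}
Suppose that
\begin{equation}\label{eq:range}
j\ge3,\quad s\ge-\tfrac j2,\qquad\text{or}\qquad j=2,\quad s>-\tfrac34.
\end{equation}
Then \eqref{eq:kdv} is globally well-posed in $H^s(\T)$. That is, for every
$\phi\in H^s(\T)$ and $T>0$ there is exactly one solution on $[-T,T]$ in the
sense of Definition \ref{def:sol}, and $\phi\mapsto u$ is continuous from $H^s$
to $C([-T,T];H^s)$. This map is Lipschitz on bounded sets of data with a given
mean, and it sends smooth data to smooth solutions.
\end{theorem}

The case $j\ge3$ is \cite[Theorem 1.1]{HK}; Remark \ref{rem:same} explains why
the solutions are the same. The case $j=2$ is part of Kato's theorem. We
include it because it requires no extra work and is used for nonsqueezing.

The proof runs as follows. As in \cite{CKSTT1}, we use a norm which is the
$L^2$ norm below a frequency $N$ and a multiple of the $H^s$ norm above it. On
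time intervals of length about $N^{-2j}$, a contraction argument shows that the
$C^{1/2}$ seminorm of the interaction representation is at most a constant
times $\eta$ times the norm of the data, where $\eta\to0$ as $N\to\infty$. Only
interactions involving a frequency above $N$ can change the norm, and these
complete half an oscillation within one such interval. Comparing each of them
with its translate by half a period, we find that the relative change of the
norm over $[0,T]$ is $O(\eta+T\eta^2)$. The contraction and this last estimate
follow from the same inequality, Lemma \ref{lem:tri}.

The closest earlier method is that of Gubinelli \cite{Gub} and of Chouk,
Gubinelli, Li, Li and Oh \cite{CGLLO}, who replace Bourgain spaces by H\"older
regularity in time of the interaction representation. For the modulated KdV
equation, \cite{CGLLO} obtains global solutions below $L^2$ by combining the
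$I$-method with rescaling, a commutator estimate and the sewing lemma at a
H\"older exponent above $1/2$; see also \cite{GGLO}. We take the exponent $1/2$
and measure each mode separately, so that only ordinary integrals occur. The
half-period shift is the classical device for bounding Fourier coefficients by
a modulus of continuity \cite[Chapter II]{Zygmund}. Here it replaces the
integration by parts in time of normal form arguments such as \cite{BIT,AK}.
Like that operation, it produces a cubic boundary term and a remainder of
quartic size, but no four-wave interaction has to be examined.

\subsection{Nonsqueezing property}
We recall the finite dimensional theorem.

\begin{theorem}[Gromov \cite{Gromov}]\label{thm:gromov}
Let $\Phi$ be a symplectic diffeomorphism of $\CC^M$ with its standard
symplectic form, and let $0<r<R$. Then $\Phi$ maps no ball of radius $R$ into a
cylinder $\{\zeta:|\zeta_k-z|\le r\}$, where $1\le k\le M$ and $z\in\CC$.
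\end{theorem}

Kuksin \cite{Kuksin} began the extension of this theorem to Hamiltonian PDEs.
The cubic Schr\"odinger equation was treated by Bourgain \cite{Bourgain}, the
KdV equation by Colliander et al.\ \cite{CKSTT2}, and \eqref{eq:kdv} with
$j\ge2$ by Hong and Kwak \cite{HK}. The phase space of \eqref{eq:kdv} is the
space $H_0^{-1/2}$ of mean-zero elements of $H^{-1/2}(\T)$, with the norm
\[
\norm{\phi}_*^2=\sum_{k\ge1}\frac{|\widehat\phi(k)|^2}{k},\qquad
\widehat\phi(k)=\int_\T e^{-ikx}\phi(x)\,dx.
\]

\begin{theorem}\label{thm:ns}
Let $j\ge2$. Given $\phi_*\in H_0^{-1/2}$, a nonzero integer $k_0$, $z\in\CC$,
$T>0$ and $0<r<R$, there is $\phi\in H_0^{-1/2}$ with
$\norm{\phi-\phi_*}_*\le R$ whose solution $u$ satisfies
\[|k_0|^{-1/2}\,|\widehat u(T,k_0)-z|>r.\]
\end{theorem}

The $H^{-1/2}$ norm used in \cite{HK} is at most $\norm\cdot_*$, so this
statement contains \cite[Theorem 1.3]{HK}. Since we construct the flow as a
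limit of finite dimensional flows, no further approximation estimate is
required. We apply Theorem \ref{thm:gromov} to these flows and take a limit of
the resulting data in a weaker Sobolev norm. This use of a compact embedding is
taken from Ntekoume's proof for the KdV equation \cite{Ntekoume}.

\subsection{Notations}
We assume \eqref{eq:range} throughout and set
\[\sigma=\max(0,-s),\qquad\theta=j-\frac32+\frac1{2j}.\]
What we use of \eqref{eq:range} is that
\begin{equation}\label{eq:exponents}
\sigma\le j/2\le j-1\qquad\text{and}\qquad\sigma<\theta.
\end{equation}
The constants $C_0,C_1$ and those implied by $\lesssim$ depend only on $j$ and
$s$.

Let $\Z^*=\Z\setminus\{0\}$. We identify a mean-zero distribution $\phi$ with
the sequence $\phi_k=\widehat\phi(k)/2\pi$, $k\in\Z^*$. The space $H_0^s$
consists of the real mean-zero $\phi$ with
$\norm\phi_{H_0^s}=\norm{|k|^s\phi_k}_{\ell^2}<\infty$. We write $P_{\le M}$
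for the projection onto the frequencies $|k|\le M$, so that $P_{\le\infty}$ is
the identity. For an integer $N\ge1$, to be chosen later, put
\[
\delta=\pi N^{-2j},\quad\mu(k)=\max(1,|k|/N),\quad m(k)=\mu(k)^s,\quad
\norm\phi_N=\norm{m(k)\phi_k}_{\ell^2(\Z^*)}.
\]
Then
\begin{equation}\label{eq:equiv}
N^{-\max(s,0)}\norm\phi_{H_0^s}\le\norm\phi_N\le N^\sigma\norm\phi_{H_0^s}.
\end{equation}

For a complex function $f$ on a compact interval $J$, let
\[
[f]_J=\sup_{t\ne t'\in J}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},\qquad
|f|_J=\sup_J|f|+|J|^{1/2}[f]_J.
\]
Both quantities increase with $J$, and
\begin{equation}\label{eq:product}
|fg|_J\le|f|_J|g|_J,\qquad[fg]_J\le[f]_J|g|_J+|f|_J[g]_J.
\end{equation}
For $v\in C(J;H_0^s)$ we define
\[
\norm v_{X(J)}=\big\|m(k)|v_k|_J\big\|_{\ell^2(\Z^*)},\qquad
[v]_{X(J)}=\big\|m(k)[v_k]_J\big\|_{\ell^2(\Z^*)}.
\]
Those $v$ with finite norm form a Banach space $X(J)=X^s(J)$, which as a set
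does not depend on $N$. We have $\sup_J\norm{v(t)}_N\le\norm v_{X(J)}$, with
equality if $v$ is constant in time, and $P_{\le M}v\to v$ in $X(J)$ as
$M\to\infty$. A function lying in $X$ on two intervals with a common endpoint
lies in $X$ on their union.

For $c\in\R$, let $W_c(t)$ be the Fourier multiplier with symbol
$e^{i(k^{2j+1}-ck)t}$.

\begin{definition}\label{def:sol}
A \emph{solution} on $J$ is a function $u(t)=c+W_c(t)v(t)$, with $c\in\R$ and
$v\in X^s(J)$, which satisfies the equation in the sense of space-time
distributions. Here $\px(u^2)$ means the distributional limit of
$\px((P_{\le M}u)^2)$ as $M\to\infty$.
\end{definition}

We show in Section \ref{sec:global} that this limit exists for every such $c$
and $v$. For $s\ge0$ it is the usual $\px(u^2)$.

Finally, $\Gamma$ is the set of $(k_1,k_2,k)\in(\Z^*)^3$ with $k_1+k_2=k$. On
$\Gamma$ we write $k_{\min}$ and $k_{\max}$ for the least and the greatest of
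$|k_1|,|k_2|,|k|$, and
\[
\Omega=k_1^{2j+1}+k_2^{2j+1}-k^{2j+1},\qquad
h=\min\Big(\delta,\frac\pi{|\Omega|}\Big).
\]

Section \ref{sec:estimates} contains the multilinear estimates. Theorem
\ref{thm:gwp} is proved in Section \ref{sec:global}, and Theorem \ref{thm:ns}
in Section \ref{sec:ns}.

\section{Bi- and trilinear estimates}\label{sec:estimates}
We begin with the familiar lower bound for the resonance function (compare
\cite{Hirayama}).

\begin{lemma}\label{lem:res}
On $\Gamma$ we have $|\Omega|\ge k_{\min}k_{\max}^{2j}$.
\end{lemma}

\begin{proof}
Two of $k_1,k_2,-k$ have the same sign. If their absolute values are $p\le q$,
then $k_{\min}=p$, $k_{\max}=p+q$ and
$|\Omega|=(p+q)^{2j+1}-p^{2j+1}-q^{2j+1}$. The claim follows from
$q(p+q)^{2j}\ge q(p^{2j}+q^{2j})\ge p^{2j+1}+q^{2j+1}$.
\end{proof}

The next lemma is the half-period shift.

\begin{lemma}\label{lem:shift}
Fix a point of $\Gamma$ and let $a\le b$.

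{\rm(a)} If $h=\pi/|\Omega|$ and $f$ is continuous on $[a,b+h]$, then
\[
\Big|\int_a^be^{i\Omega t}f\,dt\Big|\le
\int_a^{a+h}|f|\,dt+\int_b^{b+h}|f|\,dt+\int_a^b|f(t+h)-f(t)|\,dt.
\]

{\rm(b)} If $[a,b]\subset J$, $|J|\le\delta$ and $|f|_J<\infty$, then
\[\Big|\int_a^be^{i\Omega t}f\,dt\Big|\le(b-a)^{1/2}h^{1/2}|f|_J.\]
\end{lemma}

\begin{proof}
(a) Since $e^{i\Omega h}=-1$, a change of variable gives
\[
2\int_a^be^{i\Omega t}f\,dt=
\Big(\int_a^{a+h}-\int_b^{b+h}\Big)e^{i\Omega t}f\,dt
+\int_a^be^{i\Omega t}\big(f(t)-f(t+h)\big)\,dt.
\]

(b) If $b-a\le h$, bound the integral by $(b-a)\sup_J|f|$. Otherwise
$h<b-a\le|J|\le\delta$, and so $h=\pi/|\Omega|$. Extend $f$ continuously by a
constant to the right of $J$, which changes neither its supremum nor its
H\"older seminorm. The identity above bounds the integral by
\[h\sup_J|f|+(b-a)h^{1/2}[f]_J\le(b-a)^{1/2}h^{1/2}|f|_J.\qedhere\]
\end{proof}

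All of the frequency analysis in the paper is contained in the following
trilinear estimate.

\begin{lemma}\label{lem:tri}
For nonnegative sequences $\alpha,\beta,\gamma$ on $\Z^*$,
\[
\sum_\Gamma|k|\,m(k)^2h^{1/2}\alpha_{k_1}\beta_{k_2}\gamma_k
\lesssim N^{-\theta}\norm\alpha_N\norm\beta_N\norm\gamma_N.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pointwise}
\frac{|k|\,m(k)\,h^{1/2}}{m(k_1)m(k_2)}\lesssim\rho(k_{\min}),\qquad
\rho(n):=N^{1-j}|n|^{-\frac1{2j}}\mu(n)^{1+\sigma-j}.
\end{equation}

\textbf{Case I.} $k_{\max}\le N$. All the weights equal $1$, and Lemma
\ref{lem:res} gives
\[
\pi/h=\max(N^{2j},|\Omega|)\ge N^{2j-2}|\Omega|^{1/j}
\ge N^{2j-2}k_{\min}^{1/j}|k|^2,
\]
which is \eqref{eq:pointwise}.

\textbf{Case II.} $k_{\max}>N$. If $s<0$, then $2\sigma\le j$ implies
\[
\frac{m(k)}{m(k_1)m(k_2)}
\le\mu(k)^\sigma\Big(\frac{\mu(k_{\max})}{\mu(k)}\Big)^{2\sigma}
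\le\mu(k)^{\sigma}\Big(\frac{\mu(k_{\max})}{\mu(k)}\Big)^{j}.
\]
If $s\ge0$, the same bounds hold up to a factor $2^s$, because
$\mu(k)\le2\mu(k_1)\mu(k_2)$. Moreover $\mu(k_{\max})=k_{\max}/N$,
$|k|\le N\mu(k)$, and $h^{1/2}\lesssim k_{\min}^{-1/2}k_{\max}^{-j}$ by Lemma
\ref{lem:res}. Hence the left side of \eqref{eq:pointwise} is
$\lesssim N^{1-j}k_{\min}^{-1/2}\mu(k)^{1+\sigma-j}$. This is at most
$\rho(k_{\min})$, since $1+\sigma-j\le0$.

Next, as $j\ge2$ and $\sigma<\theta$,
\[
\norm\rho_{\ell^2(\Z^*)}^2
=2N^{2-2j}\sum_{n=1}^Nn^{-1/j}+2N^{-2\sigma}\sum_{n>N}n^{-1-2(\theta-\sigma)}
\lesssim N^{-2\theta}.
\]
By \eqref{eq:pointwise}, the sum in the lemma is at most a constant times
\[
\sum_\Gamma\big(\rho(k_1)+\rho(k_2)+\rho(k)\big)
(m\alpha)_{k_1}(m\beta)_{k_2}(m\gamma)_k.
\]
In each of the three terms, fix the argument of $\rho$ and apply the
Cauchy--Schwarz inequality in the remaining variable. Then apply it again in
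the argument of $\rho$. Each term is thus at most
$\norm\rho_{\ell^2}\norm\alpha_N\norm\beta_N\norm\gamma_N$.
\end{proof}

Given $t_0\in J$, we define the Duhamel term by
\[
B(v,w)_k(t)=-\frac{ik}2\sum_{\substack{k_1,k_2\in\Z^*\\k_1+k_2=k}}
\int_{t_0}^te^{i\Omega t'}v_{k_1}(t')w_{k_2}(t')\,dt'.
\]

\begin{proposition}\label{prop:bi}
Let $|J|\le\delta$ and $v,w\in X(J)$. Then the series above converge
absolutely, $B(v,w)\in X(J)$, and
\begin{equation}\label{eq:bi}
[B(v,w)]_{X(J)}+|J|^{-1/2}\norm{B(v,w)}_{X(J)}
\le C_0N^{-\theta}\norm v_{X(J)}\norm w_{X(J)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d_k=|k|\sum_{k_1+k_2=k}h^{1/2}|v_{k_1}|_J|w_{k_2}|_J$. Lemma
\ref{lem:tri} and duality give
$\norm d_N\lesssim N^{-\theta}\norm v_{X(J)}\norm w_{X(J)}$. By Lemma
\ref{lem:shift}(b) and \eqref{eq:product}, the series for $B_k=B(v,w)_k$
converges absolutely and $[B_k]_J\le d_k$. Since $B_k(t_0)=0$, we also have
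$|B_k|_J\le2|J|^{1/2}d_k$. Finally $B_{-k}=\overline{B_k}$, because $\Omega$ is
odd.
\end{proof}

By subdividing, we see that $B$ is a bounded bilinear map on $X(J)$ for every
compact interval $J$.

\section{Global well-posedness}\label{sec:global}
Let $u=c+W_cv$ with $v\in X(J)$. Comparing Fourier coefficients, we find for
$M<\infty$ that
\begin{align*}
\pt u+(-1)^{j+1}\px^{2j+1}u&=W_c\,\pt v-c\,\px u,\\
\tfrac12\px\big((P_{\le M}u)^2\big)
&=c\,\px P_{\le M}u-W_c\,\pt B(P_{\le M}v,P_{\le M}v).
\end{align*}
The operator $W_c$ is an isomorphism of the space-time test functions, and
hence of the distributions. Also $B(P_{\le M}v,P_{\le M}v)\to B(v,v)$ in
$X(J)$. Therefore the limit in Definition \ref{def:sol} exists, and $u$ is a
solution exactly when $v-B(v,v)$ is constant in time. This is the case
$M=\infty$ of
\begin{equation}\label{eq:int}
v=\phi+P_{\le M}B(v,v),\qquad\phi=v(t_0)\in H_0^s.
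\end{equation}
Note that $c$ has disappeared. Note also that a solution of \eqref{eq:int}
satisfies the corresponding equation for any other initial time in $J$.

\begin{lemma}\label{lem:local}
Let $1\le M\le\infty$.

{\rm(a)} On any compact interval $J\ni t_0$, equation \eqref{eq:int} has at
most one solution in $X(J)$.

{\rm(b)} Let $J=[t_0,t_0+\delta]$, and let $R>0$ satisfy
\begin{equation}\label{eq:small}
\eta:=N^{-\theta}R\le\frac1{16C_0}.
\end{equation}
If $\norm\phi_N\le R$, then \eqref{eq:int} has a solution with
\begin{equation}\label{eq:local}
\norm v_{X(J)}\le2R,\qquad[v]_{X(J)}\le4C_0\eta R.
\end{equation}

{\rm(c)} If $v$ and $v'$ are the solutions given by {\rm(b)} for
$(\phi,\infty)$ and $(\phi',M)$ respectively, then
\begin{equation}\label{eq:diff}
\norm{v'-v}_{X(J)}\le2\norm{\phi'-\phi}_N+2\norm{(1-P_{\le M})B(v,v)}_{X(J)}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Suppose that two solutions agree at a point of a subinterval $J'$ with
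$|J'|\le\delta$. Since $B(v,v)-B(v',v')=B(v+v',v-v')$, \eqref{eq:bi} gives
\[\norm{v-v'}_{X(J')}\le C_0|J'|^{1/2}\norm{v+v'}_{X(J)}\norm{v-v'}_{X(J')}.\]
So they agree on $J'$ whenever $|J'|$ is below a fixed threshold. Finitely many
steps cover $J$.

(b) As $\delta^{1/2}<2$, \eqref{eq:bi} and \eqref{eq:small} give
$\norm{B(v,w)}_{X(J)}\le(8R)^{-1}\norm v_{X(J)}\norm w_{X(J)}$. Thus the right
side of \eqref{eq:int} maps the closed ball of radius $2R$ to itself with
Lipschitz constant $1/2$, and it has a fixed point. The second bound in
\eqref{eq:local} follows from \eqref{eq:bi}, because $[\phi]_{X(J)}=0$.

(c) Write
\[v'-v=\phi'-\phi+P_{\le M}\big(B(v',v')-B(v,v)\big)-(1-P_{\le M})B(v,v)\]
and use the Lipschitz bound from (b).
\end{proof}

For $M<\infty$ and $\phi=P_{\le M}\phi$, consider the ordinary differential
equation
\begin{equation}\label{eq:ode}
\pt v_k=-\frac{ik}2\sum_{k_1+k_2=k}e^{i\Omega t}v_{k_1}v_{k_2}
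\quad(0<|k|\le M),\qquad v_k=0\quad(|k|>M),
\end{equation}
with $v(0)=\phi$. Its solutions satisfy \eqref{eq:int}, and we call them
\emph{truncated solutions}. For any $L<\infty$, the real function
$w=P_{\le L}W_0(t)v(t)$ satisfies
\begin{equation}\label{eq:cancel}
\sum_{\Gamma,\ k_{\max}\le L}ik\,e^{i\Omega t}v_{k_1}v_{k_2}\overline{v_k}
=\frac1{2\pi}\int_\T w\,\px(w^2)\,dx=0.
\end{equation}
Taking $L=M$, we see that truncated solutions conserve the $L^2$ norm, so they
exist for all time. Taking $L=N$ leads to the almost conservation law.

\begin{proposition}\label{prop:almost}
Assume \eqref{eq:small}. If a truncated solution satisfies
$\norm{v(t)}_N\le R$ for $0\le t\le\tau$, then
\[\big|\norm{v(\tau)}_N^2-\norm{v(0)}_N^2\big|\le C_1(\eta+\tau\eta^2)R^2.\]
\end{proposition}

\begin{proof}
On $\Gamma$ put $f=v_{k_1}v_{k_2}\overline{v_k}$. By \eqref{eq:ode},
\[
\norm{v(\tau)}_N^2-\norm{v(0)}_N^2
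=-\operatorname{Re}\sum_\Gamma ik\,m(k)^2\int_0^\tau e^{i\Omega t}f\,dt,
\]
where only finitely many terms are nonzero. The terms with $k_{\max}\le N$ have
$m(k)=1$, so they add up to zero by \eqref{eq:cancel}. For the others Lemma
\ref{lem:res} gives $|\Omega|>N^{2j}$, and hence $h=\pi/|\Omega|<\delta$. By
Lemma \ref{lem:shift}(a), the absolute value of the increment is at most
$F(0)+F(\tau)+\int_0^\tau G(t)\,dt$, where
\[
F(t)=\sum_\Gamma|k|\,m(k)^2\int_t^{t+h}|f|\,dt',\qquad
G(t)=\sum_\Gamma|k|\,m(k)^2|f(t+h)-f(t)|.
\]

Fix $t\in[0,\tau]$ and let $J=[t,t+\delta]$. By Lemma \ref{lem:local}(a) and
(b), $v$ satisfies \eqref{eq:local} on $J$. From $h\le\delta<4$ and
\eqref{eq:product} we get
\begin{align*}
\int_t^{t+h}|f|\,dt'&\le2h^{1/2}|v_{k_1}|_J|v_{k_2}|_J|v_k|_J,\\
|f(t+h)-f(t)|&\le h^{1/2}\big([v_{k_1}]_J|v_{k_2}|_J|v_k|_J
+|v_{k_1}|_J[v_{k_2}]_J|v_k|_J\\
&\hspace{12em}+|v_{k_1}|_J|v_{k_2}|_J[v_k]_J\big).
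\end{align*}
Lemma \ref{lem:tri} now gives
\[
F(t)\lesssim N^{-\theta}\norm v_{X(J)}^3\lesssim\eta R^2,\qquad
G(t)\lesssim N^{-\theta}[v]_{X(J)}\norm v_{X(J)}^2\lesssim\eta^2R^2.\qedhere
\]
\end{proof}

The constant $C_1$ does not depend on $M$, which lets us remove the truncation.

\begin{proposition}\label{prop:global}
Let $T>0$ and $t_0=0$. For every $\phi\in H_0^s$, equation \eqref{eq:int} with
$M=\infty$ has a solution $v\in X([0,T])$. The map
$\phi\mapsto v\in C([0,T];H_0^s)$ is Lipschitz on bounded sets. Moreover, if
$M_n$ are integers tending to infinity and
$\phi^n=P_{\le M_n}\phi^n\to\phi$ in $H_0^s$, then the solutions $v^n$ of
\eqref{eq:ode} with $M=M_n$ and data $\phi^n$ converge to $v$ in
$C([0,T];H_0^s)$.
\end{proposition}

\begin{proof}
Take any such sequence, for instance $\phi^n=P_{\le n}\phi$, and let $A>0$
bound its $H_0^s$ norms. Put $R=2AN^\sigma$, so that
$\eta=2AN^{\sigma-\theta}$. Since $\sigma<\theta$, we can fix $N=N(A,T)$ so
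large that \eqref{eq:small} holds and
\begin{equation}\label{eq:choice}
C_1(\eta+T\eta^2)\le\tfrac12.
\end{equation}
By \eqref{eq:equiv}, $\norm{v^n(0)}_N\le R/2$. If $\norm{v^n(t)}_N$ first
reached $R$ at a time $\tau\le T$, Proposition \ref{prop:almost} would give
$R^2\le R^2/4+R^2/2$. Hence
\begin{equation}\label{eq:uniform}
\norm{v^n(t)}_N\le R\qquad\text{for all $n$ and all $t\in[0,T]$}.
\end{equation}

Suppose that $v^n(t_1)$ converges in $H_0^s$ for some $t_1\in[0,T]$, as it does
for $t_1=0$. By \eqref{eq:uniform} and Lemma \ref{lem:local}(b), the limit is
the value at $t_1$ of a solution $v$ with $M=\infty$ on $J=[t_1,t_1+\delta]$.
By \eqref{eq:diff}, $v^n\to v$ in $X(J)$, and in particular $v^n(t_1+\delta)$
converges. After at most $1+T/\delta$ steps we have a solution $v\in X([0,T])$
with $v^n\to v$ in $C([0,T];H_0^s)$. By Lemma \ref{lem:local}(a), it does not
depend on the sequence.

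The same $N$ and $R$ serve for all data with $\norm\phi_{H_0^s}\le A$, and the
solutions inherit \eqref{eq:uniform}. For two such data, we iterate
\eqref{eq:diff} with $M=\infty$ to obtain
$\norm{v'(t)-v(t)}_N\le2^{1+T/\delta}\norm{\phi'-\phi}_N$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Let $c$ be the mean of $\phi$, let $v$ be given by Proposition
\ref{prop:global} for the data $\phi-c$, and put $u=c+W_cv$. Negative times are
covered by the symmetry $u(t,x)\mapsto u(-t,-x)$, which replaces $v_k(t)$ by
$v_{-k}(-t)$. Uniqueness is Lemma \ref{lem:local}(a).

The operators $W_c(t)$ are isometries of $H^s$, so the Lipschitz bound for
fixed $c$ follows from Proposition \ref{prop:global}. They are also strongly
continuous in $(c,t)$, and $v([-T,T])$ is compact in $H^s$. This gives
continuous dependence when $c$ varies as well.

Finally, the spaces $X^s(J)$ decrease as $s$ increases. By uniqueness, the
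solution therefore does not depend on $s$. For smooth data it lies in
$C(\R;H^s)$ for every $s$, and the equation then shows that it is smooth.
\end{proof}

\begin{remark}\label{rem:same}
Smooth solutions satisfy Definition \ref{def:sol}. Thus the flow of Theorem
\ref{thm:gwp} is the unique continuous extension of the classical flow to
$H^s$, and every limit in $C(J;H^s)$ of smooth solutions is one of ours. In
particular, the Bourgain space solutions of \cite{Hirayama,HK}, which are such
limits, coincide with ours. Their $H^s$ norms therefore stay bounded on bounded
time intervals, and they extend globally in that class too.
\end{remark}

\begin{remark}
Choosing the least admissible $N$ in \eqref{eq:small} and \eqref{eq:choice}, we
find for mean-zero data of norm at most $A$ that
\[
\sup_{|t|\le T}\norm{u(t)}_{H_0^s}\lesssim
A\big(1+A^2(1+T)\big)^{\frac{|s|}{2(\theta-\sigma)}}.
\]
We have not optimized this exponent. At $s=-j/2$ it is larger than the one
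recorded at the end of \cite[Section 3]{HK}.
\end{remark}

\section{Nonsqueezing property for \texorpdfstring{$j\ge2$}{j>=2}}\label{sec:ns}
For a positive integer $M$ and $\phi\in P_{\le M}H_0^{-1/2}$, put
$S^M(t)\phi=W_0(t)v(t)$, where $v$ solves \eqref{eq:ode}. The coefficients of
$u=S^M(t)\phi$ satisfy
\[
\pt u_k=ik\Big(k^{2j}u_k-\frac12(u^2)_k\Big)
=\frac{ik}{2\pi}\frac{\partial H}{\partial\overline{u_k}},\qquad1\le k\le M,
\]
where $H$ is the restriction of \eqref{eq:H} to $P_{\le M}H_0^{-1/2}$. The
coordinates $\zeta_k=k^{-1/2}\widehat u(k)$, $1\le k\le M$, identify this space
with $\CC^M$ and $\norm\cdot_*$ with the Euclidean norm. In these coordinates
the system reads $\pt\zeta_k=2\pi i\,\partial H/\partial\overline{\zeta_k}$. It
is Hamiltonian and its solutions are global, so $S^M(T)$ is a symplectic
diffeomorphism of $\CC^M$.

\begin{proof}[Proof of Theorem \ref{thm:ns}]
Since $u$ is real, we may replace $(k_0,z)$ by $(-k_0,\bar z)$, and so assume
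that $k_0>0$. Fix $r'\in(r,R)$. For each $M\ge k_0$, Theorem \ref{thm:gromov}
provides $\phi^M\in P_{\le M}H_0^{-1/2}$ such that $u^M(t)=S^M(t)\phi^M$
satisfies
\[
\norm{\phi^M-P_{\le M}\phi_*}_*\le R,\qquad
k_0^{-1/2}\big|\widehat{u^M}(T,k_0)-z\big|>r'.
\]
The embedding $H_0^{-1/2}\subset H_0^{-2/3}$ is compact, so a subsequence of
$\phi^M$ converges in $H_0^{-2/3}$ to some $\phi$. By Fatou's lemma,
$\norm{\phi-\phi_*}_*\le R$.

Both $s=-1/2$ and $s=-2/3$ satisfy \eqref{eq:range} for every $j\ge2$. Let $u$
be the global $H^{-1/2}$ solution with data $\phi$. It is also the $H^{-2/3}$
solution, so Proposition \ref{prop:global} with $s=-2/3$ shows that
$u^M(T)\to u(T)$ in $H^{-2/3}$ along the subsequence. Consequently
\[k_0^{-1/2}|\widehat u(T,k_0)-z|\ge r'>r.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. Ahn and C. Kwak, \emph{Normal form smoothing and spatial
analyticity for the dispersion-generalized periodic KdV equation},
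arXiv:2611.06313.

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, \emph{On the regularization
mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math.
\textbf{64} (2011), 591--648.

\bibitem{Bourgain} J. Bourgain, \emph{Approximation of solutions of the cubic
nonlinear Schr\"odinger equations by finite-dimensional equations and
nonsqueezing properties}, Internat. Math. Res. Notices (1994), no. 2, 79--88.

\bibitem{CGLLO} K. Chouk, M. Gubinelli, G. Li, J. Li and T. Oh,
\emph{Nonlinear PDEs with modulated dispersion II: Korteweg--de Vries
equation}, arXiv:1406.7675.

\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Symplectic nonsqueezing of the Korteweg--de Vries flow}, Acta Math.
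\textbf{195} (2005), 197--252.

\bibitem{GH} J. Gorsky and A. Himonas, \emph{Well-posedness of KdV with higher
dispersion}, Math. Comput. Simulation \textbf{80} (2009), 173--183.

\bibitem{GGLO} D. Greco, M. Gubinelli, S. Liu and T. Oh, \emph{Refined global
well-posedness for the periodic modulated Korteweg--de Vries equation},
arXiv:2607.09023.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Gub} M. Gubinelli, \emph{Rough solutions for the periodic
Korteweg--de Vries equation}, Commun. Pure Appl. Anal. \textbf{11} (2012),
709--733.

\bibitem{Hirayama} H. Hirayama, \emph{Local well-posedness for the periodic
higher order KdV type equations}, NoDEA Nonlinear Differential Equations Appl.
\textbf{19} (2012), 677--693.

\bibitem{HK} S. Hong and C. Kwak, \emph{Global well-posedness and nonsqueezing
property for the higher-order KdV-type flow}, arXiv:1511.03808.

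\bibitem{Kato} T. Kato, \emph{Low regularity well-posedness for the periodic
Kawahara equation}, arXiv:1203.2275.

\bibitem{Kuksin} S. Kuksin, \emph{Infinite-dimensional symplectic capacities
and a squeezing theorem for Hamiltonian PDEs}, Comm. Math. Phys. \textbf{167}
(1995), 531--552.

\bibitem{Ntekoume} M. Ntekoume, \emph{Symplectic non-squeezing for the KdV flow
on the line}, arXiv:1911.11355.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
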